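# A Turán–Nazarov inequality for infinite Müntz systems, and the closed span of complex exponentials on measurable sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Remez inequality on sets of positive measure for exponential polynomials with complex exponents satisfying $\sum\mu_n/(1+|\operatorname{Re}\lambda_n|)<\infty$. The constant depends neither on the number of terms nor on the imaginary parts. We deduce the exact exponential order of the distance from $t^ke^{\lambda_nt}$ to the span of the rest of the system, with no sector or separation hypothesis. We also obtain a necessary and sufficient condition for Taylor–Dirichlet expansions in the closed span, and two counterexamples to hereditary completeness.

## 1. Introduction

Let $\Lambda=\{\lambda_n,\mu_n\}_{n\ge1}$ consist of distinct complex numbers $\lambda_n$ with multiplicities $\mu_n$. Put
$$a_n=\operatorname{Re}\lambda_n,\qquad e_{n,k}(t)=t^ke^{\lambda_nt}\quad(0\le k<\mu_n).$$
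Let $\mathcal E(\Lambda)$ be the linear span of the $e_{n,k}$, and let $c_{n,k}(f)$ be the coefficients of $f\in\mathcal E(\Lambda)$. We write $|E|$ for Lebesgue measure and $\|f\|_E=\sup_E|f|$.

### Known results

Zikkos [Z1], extending Luxemburg and Korevaar [LK], assumes:

- **(A)** $\sum\mu_n/|\lambda_n|<\infty$;
- **(B)** $|\arg\lambda_n|\le\eta<\pi/2$;
- **(C)** $\Lambda$ is an interpolating variety for entire functions of exponential type zero.

His fundamental result [Z1, Theorem 1.1] concerns the distance $D_{n,k}$ in $L^p(\gamma,\beta)$ from $e_{n,k}$ to the span of the other elements. For every $\varepsilon>0$ there is $u_\varepsilon>0$ such that
$$D_{n,k}\ge u_\varepsilon e^{(\beta-\varepsilon)a_n}\quad\text{for all }n,k.\tag{1}$$
From this he derives series expansions in the closed span and solves a moment problem.

For simple exponents satisfying (A) and (B), two-sided bounds in $L^2$ of an interval are in [ABGT]. Expansions with grouped terms on intervals go back to Schwartz [S]. Krivosheev [Kr] studied the removal of groupings in convex domains.

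On sets of positive measure, the basic result is the Remez inequality of Borwein and Erdélyi [BE1, BE2], for distinct **real** exponents with $\sum_{\lambda_n\ne0}1/|\lambda_n|<\infty$. Using it, Zikkos [Z2] proved (1) in weighted spaces on measurable sets, for simple, positive, uniformly separated exponents.

For those exponents, hereditary completeness is known on intervals [ZG]. It is also known on sets containing an interval that ends at their essential supremum, for weights bounded above and below [Z2]. The case of other sets is raised as a question in [Z2].

For complex exponents on measurable sets there is Nazarov's inequality [N], stated in §2. Its constant grows exponentially with the number of terms.

### New results

Our basic assumption is
$$\sum_n\frac{\mu_n}{1+|a_n|}<\infty.\tag{M}$$
It follows from (A) and (B), and it places no restriction on the imaginary parts. Set
$$N(r)=\sum_{|a_n|\le r}\mu_n,\qquad \sigma(R)=\frac1R+\sum_n\frac{\mu_n}{R+|a_n|}.$$
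Under (M), $\sigma(R)\to0$ as $R\to\infty$. Hence $N(r)=o(r)$ and $\mu_n=o(|a_n|)$.

**Theorem 1.** There are absolute constants $A,C_0$ with the following property. Assume (M), let $s>0$, and choose $R>0$ with $C_0\sigma(R)\le s$. Let $E$ be a measurable subset of a compact interval $I$, and let $t_0\in I$ satisfy
$$|E\cap(t_0,\infty)|\ge s,\qquad |E\cap(-\infty,t_0)|\ge s.$$
Then, for every $f\in\mathcal E(\Lambda)$,
$$|f(t_0)|\le 3e^{2R|I|}\left(\frac{2A|I|}{s}\right)^{N(2R)}\|f\|_E.$$
If all $a_n\ge0$, the condition on $E\cap(-\infty,t_0)$ can be omitted.

This extends the Borwein–Erdélyi inequality to arbitrary imaginary parts and to multiple exponents, with an explicit constant.

In Theorems 2–4 we assume (M), $a_n>0$ for all $n$, and $0<p\le\infty$. We let $\nu$ be a finite positive Borel measure on $(-\infty,\beta)$ whose absolutely continuous part gives positive mass to every interval $(b,\beta)$. An example is Lebesgue measure on any bounded set of positive measure with essential supremum $\beta$.

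Let $X$ be the closure of $\mathcal E(\Lambda)$ in $L^p(\nu)$, and let $D_{n,k}$ now denote the distance in $L^p(\nu)$. Define
$$B_n(z)=\prod_{m\ne n}\left(\frac{1-z/\lambda_m}{1+z/\overline{\lambda_m}}\right)^{\mu_m},\qquad 
\Gamma_{n,k}=\max_{0\le j<\mu_n-k}\left|(1/B_n)^{(j)}(\lambda_n)\right|.$$

**Theorem 2.** All $D_{n,k}$ are positive, and, uniformly in $k$,
$$\log D_{n,k}=\beta a_n-\log\Gamma_{n,k}+o(a_n).$$

In particular, $c_{n,k}$ extends to a functional on $X$ of norm $1/D_{n,k}$.

In §3 we choose numbers $0<\xi_0\le\xi_1\le\cdots\to\infty$, depending only on the $a_n$ and $\mu_n$. For $f\in X$ put
$$\Pi_jf=\sum_{\xi_j<a_n<\xi_{j+1}}\ \sum_kc_{n,k}(f)e_{n,k}.$$
Call $\nu$ *regular* if, on some interval $(\beta-r,\beta)$, we have $d\nu=w\,dt$ with $w(t')\le Cw(t)$ whenever $t\le t'$. Lebesgue measure on $(\gamma,\beta)$ is regular.

**Theorem 3.**

(a) Every $f\in X$ equals $\sum_j\Pi_jf$ $\nu$-almost everywhere. The series converges uniformly on $(-\infty,b]$ for every $b<\beta$. Thus $\{e_{n,k}\}$ is a Markushevich basis of $X$.

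(b) Suppose a sequence in $\mathcal E(\Lambda)$ converges pointwise on a bounded set of positive measure with essential supremum $\beta$. Then it converges uniformly on $(-\infty,b]$ for every $b<\beta$.

(c) Under (B), the convergence in (a) and (b) is locally uniform in the sector $\Theta=\{z:|\arg(\beta-z)|<\pi/2-\eta\}$.

(d) Let $\nu$ be regular and $p<\infty$. Then $X$ consists exactly of the functions in $L^p(\nu)$ that agree $\nu$-a.e. with a pointwise limit on $(-\infty,\beta)$ of elements of $\mathcal E(\Lambda)$. Moreover, if $S\subset\mathbb N$, $f\in X$, and $c_{n,k}(f)=0$ whenever $n\notin S$, then $f$ lies in the closed span of $\{e_{n,k}:n\in S,\ 0\le k<\mu_n\}$.

Parts (b) and (c) remove from [Z1, Lemma 10.1] both (C) and the extra counting condition (D) imposed there.

**Theorem 4.** The following are equivalent.

1. $\log|B_n(\lambda_n)|=o(a_n)$.
2. The bound (1) holds in $L^p(\nu)$.
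3. For every $f\in X$, the ungrouped series $\sum_n\big(\sum_kc_{n,k}(f)t^k\big)e^{\lambda_nt}$ converges locally uniformly on $(-\infty,\beta)$.
4. For every $c<\beta$ and all data $d_{n,k}=O(e^{ca_n})$, some $f\in L^2(\nu)$ satisfies $\langle f,e_{n,k}\rangle=d_{n,k}$ for all $n,k$.

In that case the series converges absolutely, and its sum is $f$ $\nu$-a.e. Under (B) it converges locally uniformly in $\Theta$. Conditions (A), (B), (C) together imply condition 1, and the converse is false.

For $p=2$, let $\{r_{n,k}\}\subset X$ be the biorthogonal family. The system is *hereditarily complete* if $\{e_i\}_{i\in S}\cup\{r_i\}_{i\notin S}$ is complete in $X$ for every set $S$ of pairs $i=(n,k)$. Projecting orthogonally onto $\overline{\operatorname{span}}\{e_i\}_{i\in S}$ shows that this is equivalent to
$$f\in\overline{\operatorname{span}}\{e_i:c_i(f)\ne0\}\quad\text{for every }f\in X.\tag{2}$$
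So Theorem 3(d) gives hereditary completeness for simple exponents and regular $\nu$, without sector or gap conditions. The next theorem shows that our hypotheses cannot be dropped.

**Theorem 5.**

(a) Let $0<a_1<a_2<\cdots\to\infty$ with $\sum1/a_n=\infty$. Let $T_n>0$ be arbitrary and $0<\varepsilon<1$. There are $y_n\ge T_n$ and a compact $E\subset[0,1]$ with $|E|\ge1-\varepsilon$ such that every tail of $\{e^{(a_n+iy_n)t}\}$ is complete in $C(E)$. In particular, (M) cannot be replaced by (A) in Theorem 2.

(b) The system $\{e^{n^2t},\ e^{(n+1/6)^2t},\ te^{(n+1/6)^2t}\}_{n\ge1}$ is not hereditarily complete in its closed span in $L^2(-1,0)$.

(c) There are an integer $k_0$ and a bounded set $E$ of positive measure such that the exponentials with simple exponents $\{3^{n^2},\,2\cdot3^{n^2}\}_{n\ge k_0}$ are not hereditarily complete in their closed span in $L^2(E)$.

Part (c) answers the question of [Z2] negatively. The system in (b) satisfies (A), (B), (C) by [Z1, §2.2, Example iv]. Thus [Z1, Theorem 1.5(IV)], which asserts hereditary completeness with multiplicities, is false as stated. Its proof applies a translation argument to a subsystem whose span need not be translation invariant. Theorem 3(d) is a valid replacement.

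The proof of Theorem 1 assigns a short interval to each dyadic range of real parts. This is inspired by the Lebeau–Robbiano method [LR] and its version for measurable sets [PW]. Blaschke products take the place of the orthogonal spectral decomposition used in that method.

## 2. Two lemmas

**Nazarov's inequality** [N]. There is an absolute constant $A\ge1$ with the following property. If $P$ has at most $N$ exponents, all with $|\operatorname{Re}\lambda|\le\rho$, and $F$ is a subset of positive measure of an interval $J$, then
$$\|P\|_J\le e^{\rho|J|}(A|J|/|F|)^N\|P\|_F.\tag{3}$$
This remains true for multiple exponents, counted with multiplicity. To see this, replace $t^k$ by $((e^{iht}-1)/(ih))^k$ and let $h\to0$.

We also use Chebyshev's theorem: a monic polynomial of degree $d$ has maximum modulus at least $(L/4)^d$ on an interval of length $L$. Finally, for $z,\lambda$ in the right half-plane,
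$$\left|\frac{z-\lambda}{z+\bar\lambda}\right|\ge\frac{|\operatorname{Re}z-\operatorname{Re}\lambda|}{\operatorname{Re}z+\operatorname{Re}\lambda},\tag{4}$$
because $z-\lambda$ and $z+\bar\lambda$ have the same imaginary part.

Write $\|g\|_{(b)}=\|g\|_{L^2(-\infty,b)}$. For an exponential polynomial $g=\sum c_{\lambda,k}t^ke^{\lambda t}$ put
$$\hat g(z)=\sum\frac{c_{\lambda,k}\,k!}{(z-\lambda)^{k+1}},\qquad\text{so that}\qquad g(t)=\sum_\lambda\operatorname{Res}_{z=\lambda}\hat g(z)e^{zt}.$$

**Lemma 6.** Suppose the exponents of $g$ lie in $\operatorname{Re}z>0$. Let $B$ be a Blaschke product for that half-plane which vanishes at them, with multiplicity. Then
$$\|g\|_{(0)}^2=\frac1{2\pi}\int_{\mathbb R}|\hat g(iy)|^2dy,\qquad |(B\hat g)(z)|\le\frac{\|g\|_{(0)}}{\sqrt{2\operatorname{Re}z}}.$$
If $|B|\ge\kappa>0$ on a line $\operatorname{Re}z=x>0$, and $u$ is the part of $g$ with $\operatorname{Re}\lambda>x$, then
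$$\|e^{-xt}u\|_{(0)}\le\|g\|_{(0)}/\kappa.$$

*Proof.* If no exponent has real part $x$, then on the line $\operatorname{Re}z=x$,
$$\hat g(z)=-\int_{-\infty}^0u(t)e^{-zt}dt+\int_0^\infty(g-u)(t)e^{-zt}dt.$$
Plancherel's theorem with $x=0$ gives the first identity.

The function $B\hat g$ is holomorphic and $O(1/(1+|z|))$ in the half-plane. So it lies in the Hardy space $H^2$, with norm $\|g\|_{(0)}$. The standard pointwise bound in $H^2$ gives the second assertion. Finally,
$$\|e^{-xt}u\|_{(0)}^2\le\frac1{2\pi}\int|\hat g(x+iy)|^2dy\le\kappa^{-2}\|B\hat g\|_{H^2}^2.\qquad\blacksquare$$

**Lemma 7.** Put $C_1=144A^2e^7$. Let $R>0$ and $N\ge1$. Let $Z$ be a multiset of at most $N$ points in $|\operatorname{Re}z|\le4R$, and let $x\in[R,2R]$ satisfy
$$\prod_{\lambda\in Z}\frac{|x-\operatorname{Re}\lambda|}R\ge4^{-N}.$$
Let $F\subset[b,b+N/R]$ have measure at least $\theta N/R$, where $\theta>0$. If $P\in\mathcal E(Z)$ and $u$ is the part of $P$ with $\operatorname{Re}\lambda>x$, then
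$$|u(t)|\le(C_1/\theta)^Ne^{-x(b-t)}\|P\|_F\qquad(t\le b).$$

*Proof.* After translating and rescaling, $b=0$ and $R=1$. Put $Q=(Ae^4/\theta)^N\|P\|_F$. For $t\le0$, apply (3) on $[t,N]$ and use $(1+|t|/N)^N\le e^{|t|}$. This gives $|P(t)|\le Qe^{5|t|}$. Hence $g=e^{6t}P$ satisfies $\|g\|_{(0)}\le Q/\sqrt2$.

Let $B$ be the Blaschke product with zeros $Z+6$. By (4), on the line $\operatorname{Re}z=x+6$,
$$|B(z)|\ge\prod_{\lambda\in Z}\frac{|x-\operatorname{Re}\lambda|}{18}\ge72^{-N}.$$
By Lemma 6, $U=e^{-xt}u$ satisfies $\|U\|_{(0)}\le72^NQ/\sqrt2$. So for each $t\le0$ we have $|U|\le72^NQ$ on at least half of $[t-1,t]$. The exponents of $U$ have real parts in $(0,3]$, and (3) gives $|U(t)|\le e^3(2A)^N72^NQ$. ∎

## 3. Proof of Theorem 1

**Step 1: blocks.** By Chebyshev's theorem, for every $r>0$ we can fix $x(r)\in[r,2r]$ with
$$\prod_{|a_n|\le4r}\left(\frac{\big|x(r)-|a_n|\big|}{r}\right)^{\mu_n}\ge4^{-N(4r)}.\tag{5}$$
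In particular $x(r)\ne|a_n|$ for all $n$. The inequality persists if the $|a_n|$ in the numerators are replaced by $a_n$, or by $-a_n$.

For $j\ge0$ put
$$R_j=2^jR,\qquad x_j=x(R_j),\qquad N_j=N(4R_j)+j+1,\qquad \ell_j=N_j/R_j.$$
For real $a$,
$$\sum_{j:\,4R_j\ge|a|}\frac1{R_j}\le\frac2{\max(R,|a|/4)}\le\frac{10}{R+|a|}.$$
Also $\sum_j(j+1)/R_j=4/R$. Therefore $\sum_j\ell_j\le10\sigma(R)$.

Fix an integer $K$ with $C_1e^{-K}\le1/5$, and set $C_0=20(K+3)$. Then
$$(K+3)\sum_j\ell_j\le s/2.\tag{6}$$

Let $f_j$ be the part of $f$ with $|a_n|<x_j$. Let $u_j^\pm$ be the part with $x_j<\pm a_n<x_{j+1}$. Thus $f_{j+1}=f_j+u_j^++u_j^-$, and $f_j=f$ for large $j$.

**Step 2: intervals.** We construct increasing intervals $J_j=[t_j^-,t_j^+]$. Take $t_0^-=t_0$, and choose $t_0^+$ so that $|E\cap J_0|=s/2$.

Given $t_j^+$, let $m=m_j\ge0$ be the least integer such that
$$F_j=E\cap[t_j^++m\ell_j,\ t_j^++(m+1)\ell_j]\quad\text{has}\quad|F_j|\ge e^{K-m}\ell_j.$$
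Set $t_{j+1}^+=t_j^++(m_j+1)\ell_j$.

We check inductively that $m_j$ exists. Since $\sum_{m\ge0}\min(1,e^{K-m})\le K+2$, each completed step $i$ satisfies
$$|E\cap[t_i^+,t_{i+1}^+]|\le(K+3)\ell_i.$$
By (6), it follows that $|E\cap[t_j^+,\infty)|\ge(K+3)\ell_j$. If no $m$ qualified at step $j$, this measure would be at most $(K+2)\ell_j$, a contradiction.

Construct the $t_j^-$ symmetrically. If all $a_n\ge0$, then $u_j^-=0$, and we simply keep $t_j^-=t_0$.

**Step 3: removing the blocks.** Put $S_j=\|f_j\|_{E\cap J_j}$. Since $x_{j+1}\le4R_j$ and (5) holds, Lemma 7 applies to $f_{j+1}$ and $F_j$, with $Z=\Lambda\cap\{|\operatorname{Re}z|\le4R_j\}$ and $\theta=e^{K-m_j}$. Using $x_j\ell_j\ge N_j\ge j+1$, we obtain for $t\le t_j^+$
$$|u_j^+(t)|\le(C_1e^{m_j-K})^{N_j}e^{-x_jm_j\ell_j}e^{-x_j(t_j^+-t)}S_{j+1}\le5^{-j-1}e^{-x_j(t_j^+-t)}S_{j+1}.\tag{7}$$
By reflection, $|u_j^-(t)|\le5^{-j-1}S_{j+1}$ for $t\ge t_j^-$. Hence
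$$S_j\le(1+2\cdot5^{-j-1})S_{j+1}.$$
The product of all these factors is at most $e^{1/2}<2$, and $S_j\le\|f\|_E$ for large $j$. So $S_j\le2\|f\|_E$ for every $j$.

It follows that $\sum_j(|u_j^+(t_0)|+|u_j^-(t_0)|)\le\|f\|_E$. Applying (3) with the set $E\cap J_0$ gives
$$\|f_0\|_I\le2e^{2R|I|}(2A|I|/s)^{N(2R)}\|f\|_E.\tag{8}$$
Adding these two bounds proves Theorem 1. ∎

From now until §7 we assume the hypotheses of Theorems 2–4, and $\|f\|$ denotes the $L^p(\nu)$ norm or quasi-norm. Fix $0<\xi_0<\min(1,\min_na_n)$, and put $\xi_j=x(2^j)$ for $j\ge1$.

**Corollary 8.** For every $b<\beta$ there is $C$ such that
$$|\Pi_jf(t)|\le C5^{-j}e^{-\xi_0(b-t)}\|f\|\qquad(f\in\mathcal E(\Lambda),\ j\ge0,\ t\le b).\tag{9}$$
Consequently $\|f\|_{(-\infty,b]}+\|f\|_{(b)}\le C'\|f\|$.

*Proof.* Choose $W\subset(b,\beta)$ of measure $2s>0$ on which the density of the absolutely continuous part of $\nu$ is at least some $\kappa>0$. The set
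$$E=\{t\in W:|f(t)|\le(\kappa s)^{-1/p}\|f\|\}$$
has measure at least $s$. Run the preceding proof with $t_0=b$, $I=[b,\beta]$ and $R=2^{j_0}$, where $j_0\ge1$ is independent of $f$.

For $j\ge j_0$ we have $\Pi_jf=u^+_{j-j_0}$, so (9) follows from (7). The function $f_0$ lies in a fixed finite-dimensional space, so (8) bounds each of its coefficients by $C\|f\|$. Since all $a_n>\xi_0$, this gives (9) for $j<j_0$. ∎

## 4. Proof of Theorem 2

Apply Corollary 8 to $\nu$, and also to Lebesgue measure on $(\beta,\beta+\delta)$ with exponent $2$. For every $\delta>0$ this gives
$$C_\delta^{-1}\|f\|_{(\beta-\delta)}\le\|f\|\le C_\delta\|f\|_{(\beta+\delta)}\qquad(f\in\mathcal E(\Lambda)).$$
Put $M_{n,k}(b)=\sup\{|c_{n,k}(f)|:f\in\mathcal E(\Lambda),\ \|f\|_{(b)}\le1\}$. Since $1/D_{n,k}$ is the corresponding supremum over $\|f\|\le1$, it suffices to prove that, for each fixed real $b$, all $M_{n,k}(b)$ are finite and
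$$\log M_{n,k}(b)=-ba_n+\log\Gamma_{n,k}+o(a_n)\quad\text{uniformly in }k.\tag{10}$$

Write $\lambda,a,\mu$ for $\lambda_n,a_n,\mu_n$, and put $q=\mu-1-k$. Fix $0<\varepsilon\le1/2$. We shall use
$$\sum_{i\le\mu}y^i/i!\le\varepsilon^{-\mu}e^{\varepsilon y}\qquad(y\ge0).\tag{11}$$
If $g(t)=f(t+b)$, then $\|g\|_{(0)}=\|f\|_{(b)}$ and
$$c_{n,k}(f)=\frac1{k!}\operatorname{Res}_{z=\lambda}\left[\hat g(z)e^{-bz}(z-\lambda)^k\right].\tag{12}$$

**Upper bound.** Let $\|g\|_{(0)}\le1$, and put $\phi(z)=(z-\lambda)^\mu B_n(z)\hat g(z)e^{-bz}$. Apply Lemma 6 with $B=B_n\cdot((z-\lambda)/(z+\bar\lambda))^\mu$. On the circle $|z-\lambda|=\varepsilon a$ it gives
$$|\phi(z)|\le a^{-1/2}(3a)^\mu e^{-ba+\varepsilon|b|a}.$$
The residue in (12) is the $q$-th Taylor coefficient of $\phi/B_n$ at $\lambda$. By Cauchy's estimates, the identity $\mu-q=k+1$, and (11),
$$\begin{aligned}M_{n,k}(b)&\le\frac1{k!}\sum_{j=0}^q\frac{\Gamma_{n,k}}{j!}(\varepsilon a)^{j-q}a^{-1/2}(3a)^\mu e^{-ba+\varepsilon|b|a}\\&\le\Gamma_{n,k}\,a^{1/2}(3/\varepsilon^3)^\mu e^{-ba+\varepsilon(|b|+2)a}.\end{aligned}$$

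**Lower bound.** Take $n$ so large that $a\ge\mu$. Let $0\le j\le q$, and let $\tilde B$ be a finite partial product of $B_n$. The rational function
$$\hat g(z)=\frac1{\tilde B(z)}\sum_{i=0}^{k+j}\frac{b^i}{i!}(z-\lambda)^{i-k-j-1}$$
vanishes at infinity. Its poles are points $\lambda_m$, of order at most $\mu_m$. So it is the transform of some $g\in\mathcal E(\Lambda)$.

The sum is the principal part of $e^{b(z-\lambda)}(z-\lambda)^{-k-j-1}$. Hence (12) gives, for $f(t)=g(t-b)$,
$$c_{n,k}(f)=\frac{e^{-b\lambda}}{k!\,j!}(1/\tilde B)^{(j)}(\lambda).$$
On the imaginary axis $|\tilde B|=1$ and $|z-\lambda|\ge a$. By Lemma 6 and (11),
$$\|g\|_{(0)}\le(2a)^{-1/2}\sum_{i=0}^{k+j}\frac{|b|^i}{i!}a^{i-k-j}\le a^{-k-j}\varepsilon^{-\mu}e^{\varepsilon|b|a}.$$
Use $k!\,j!\le a^{k+j}$, let $\tilde B\to B_n$, and maximize over $j$. This yields
$$M_{n,k}(b)\ge\Gamma_{n,k}\,\varepsilon^\mu e^{-ba-\varepsilon|b|a}.$$
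Since $\mu=o(a)$ and $\varepsilon$ is arbitrary, the two bounds prove (10). ∎

## 5. Proof of Theorem 3

**(a)** By continuity of the coefficients, (9) holds for all $f\in X$. Thus $f\mapsto\sum_j\Pi_jf$ is continuous from $X$ to the bounded continuous functions on $(-\infty,b]$. It is the identity on $\mathcal E(\Lambda)$. Passing to a $\nu$-a.e. convergent sequence of approximants proves (a).

**(b)** Given $b<\beta$, Egorov's theorem provides a subset of $(b,\beta)$ of positive measure on which the sequence converges uniformly. Apply Corollary 8 to differences of terms, with Lebesgue measure on this subset and $p=\infty$.

**(c)** Let $Q\subset\Theta$ be compact. It suffices to prove
$$\sum_j\|\Pi_jf\|_Q\le C\|f\|.$$
For the sequence in (b), we apply this to the Egorov set, taking $b$ close enough to $\beta$ that the sector of that set contains $Q$.

The term $j=0$ is bounded by continuity of the coefficients. For $j\ge1$, the exponents of $\Pi_jf$ lie in the convex set
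$$K_j=\{\zeta:|\arg\zeta|\le\eta,\ 2^j\le\operatorname{Re}\zeta\le2^{j+2}\}.$$
Choose $b<\beta$ and $c>0$ such that $\operatorname{Re}(\zeta(z-b))\le-2c\,2^j$ for all $j$, $\zeta\in K_j$ and $z\in Q$. Choose $0<\varepsilon\le1/2$ with $\varepsilon|z-b|\le c$ on $Q$.

Let $\gamma_j$ be the boundary of the $\varepsilon2^j$-neighbourhood of $K_j$. Its length is $O(2^j)$. For $\zeta\in\gamma_j$ and $\lambda\in K_j$,
$$|\zeta+\bar\lambda|\le|\zeta-\lambda|+2\operatorname{Re}\lambda\le(9/\varepsilon)|\zeta-\lambda|.$$
Put $g(t)=\Pi_jf(t+b)$. By (9) and Lemma 6, $|\hat g|\le C(9/\varepsilon)^{N(2^{j+2})}\|f\|$ on $\gamma_j$. Hence, for $z\in Q$,
$$|\Pi_jf(z)|=\left|\frac1{2\pi i}\int_{\gamma_j}\hat g(\zeta)e^{\zeta(z-b)}d\zeta\right|\le e^{-c2^j+o(2^j)}\|f\|.$$
These bounds are summable.

**(d)** One inclusion is (a). For the other we use the translation argument of [Z1, §6.2], which goes back to Korevaar.

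Let $F\in L^p(\nu)$ be a pointwise limit of elements of $\mathcal E(\Lambda)$. By (b), the convergence is uniform on each $(-\infty,b]$ with $b<\beta$. Since $\mathcal E(\Lambda)$ is translation invariant, $F_h=F(\cdot-h)$ belongs to $X$ for $h>0$. For $0<h\le\delta<r/2$, regularity gives
$$\int_{\beta-\delta}^\beta|F_h|^pd\nu\le C\int_{\beta-2\delta}^\beta|F|^pd\nu.$$
The right side tends to $0$ with $\delta$. On $(-\infty,\beta-\delta]$, $F_h\to F$ pointwise and boundedly as $h\to0$. Therefore $F_h\to F$ in $L^p(\nu)$, and $F\in X$.

For the last assertion, apply the same argument to the series in (a). Its partial sums lie in the span of $\{e_{n,k}:n\in S,\ 0\le k<\mu_n\}$, which is also translation invariant. ∎

## 6. Proof of Theorem 4

**1 ⇒ 2.** Put $\rho_n=\min\big(a_n/2,\ \min_{m\ne n}|\lambda_m-\lambda_n|\big)$. We claim that
$$\mu_n\log(a_n/\rho_n)=o(a_n).$$
This is clear for those $n$ with $\rho_n=a_n/2$. Otherwise $\rho_n=|\lambda_m-\lambda_n|$ for some $m$ with $a_n/2\le a_m\le3a_n/2$. Then $|B_m(\lambda_m)|\le(\rho_n/a_n)^{\mu_n}$, and the claim follows from condition 1.

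The function $-\log|B_n|$ is nonnegative and harmonic in $|z-\lambda_n|<\rho_n$. By Harnack's inequality, $|B_n(z)|\ge|B_n(\lambda_n)|^3$ for $|z-\lambda_n|\le\rho_n/2$. For large $n$ we have $j!\le a_n^j$ whenever $j<\mu_n$. So Cauchy's estimates give
$$\Gamma_{n,k}\le(2a_n/\rho_n)^{\mu_n}|B_n(\lambda_n)|^{-3}=e^{o(a_n)}.$$
Now apply Theorem 2.

**2 ⇒ 3.** We have $|c_{n,k}(f)|\le C_\varepsilon e^{-(\beta-\varepsilon)a_n}\|f\|$. On a compact subset of $(-\infty,\beta)$, or of $\Theta$ under (B),
$$\sum_k|z^ke^{\lambda_nz}|\le e^{(\beta-c+o(1))a_n}$$
for some $c>0$. Taking $\varepsilon<c$ and using (M), we get absolute and uniform convergence. By Theorem 3(a), the sum is $f$.

**3 ⇒ 1.** Let $J=[\beta-2\varepsilon,\beta-\varepsilon]$. The uniform boundedness principle, which also holds for $p<1$, gives
$$\Big\|\sum_kc_{n,k}(f)e_{n,k}\Big\|_J\le C\|f\|\quad\text{for all }n.$$
By Chebyshev's theorem,
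$$|c_{n,\mu_n-1}(f)|\le C(4/\varepsilon)^{\mu_n-1}e^{-(\beta-2\varepsilon)a_n}\|f\|.$$
Since $\Gamma_{n,\mu_n-1}=1/|B_n(\lambda_n)|\ge1$ and $\varepsilon$ is arbitrary, Theorem 2 gives condition 1.

**Equivalence with 4.** Condition 1 does not involve $p$, so take $p=2$. Then $\|r_{n,k}\|=1/D_{n,k}$. Under condition 2, the series $\sum d_{n,k}r_{n,k}$ converges absolutely in $X$ and solves the moment problem.

Conversely, assume condition 4. By orthogonal projection, each problem has a unique solution in $X$. By the closed graph theorem, this solution depends boundedly on the data, normed by $\sup|d_{n,k}|e^{-ca_n}$. Data with a single nonzero entry give $\|r_{n,k}\|\le C_ce^{-ca_n}$ for every $c<\beta$. This is condition 2.

**(A), (B), (C) imply 1.** By [BLV, Theorem 3.1], recalled in [Z1, §2.1], condition (C) implies
$$\mu_n\log|\lambda_n|+\sum_{0<|\lambda_m-\lambda_n|\le|\lambda_n|}\mu_m\log\frac{|\lambda_n|}{|\lambda_n-\lambda_m|}=o(|\lambda_n|).\tag{13}$$
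Consider
$$-\log|B_n(\lambda_n)|=\sum_{m\ne n}\mu_m\log\left|\frac{\lambda_n+\overline{\lambda_m}}{\lambda_n-\lambda_m}\right|.$$
The indices $m$ occurring in (13) contribute at most $o(|\lambda_n|)+N(2|\lambda_n|)\log3$. This is $o(a_n)$ by (B).

For every other $m$, put $d=|\lambda_n-\lambda_m|$. Then $a_n\le d$ and $a_m\le2d$, so the logarithm equals
$$\tfrac12\log(1+4a_na_m/d^2)\le12a_n/(a_n+a_m).$$
These indices contribute at most $12a_n\sigma(a_n)=o(a_n)$.

**Condition 1 implies neither (B) nor (C).** If $\lambda_n=n^2+iy_n$ with arbitrary real $y_n$, and $\mu_n=1$, then (4) gives
$$|B_n(\lambda_n)|\ge\prod_{m\ne n}\frac{|m^2-n^2|}{m^2+n^2}=\frac{\pi n}{\sinh\pi n}.$$
So condition 1 holds, while (B) may fail.

If $a_{n+1}\ge3a_n$ for all $n$, then (4) gives $-\log|B_n(\lambda_n)|\le4a_n\sigma(a_n)$. So condition 1 holds for any multiplicities allowed by (M). This includes the example $\lambda_n=n^210^{n^2}$, $\mu_n=10^{n^2}$ of [Z1, §2.2], which violates (13). ∎

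## 7. Proof of Theorem 5

### (a) The condition on the real parts is sharp

We use a Menshov-type modulation argument, in the spirit of [KO]. Let $(g_j)_{j\ge1}$ be dense in $C[0,1]$. We choose the $y_n$ in stages.

At stage $j$, remove from the unit circle an open arc of normalized length $\varepsilon2^{-j}$. By Runge's theorem, applied to $1/z$, there is a polynomial $Q(z)=\sum_{l=1}^Lq_lz^l$ with $\|g_j\|_{[0,1]}\,|Q-1|\le1/j$ on the remaining arc.

By Müntz's theorem, every tail of $\{e^{a_nt}\}$ is complete in $C[0,1]$. So we can take the next unused indices in consecutive finite blocks $S_1,\dots,S_L$, and find $h_l\in\operatorname{span}\{e^{a_nt}:n\in S_l\}$ with
$$\sum_l|q_l|\,\|h_l-g_j\|_{[0,1]}\le1/j.$$
Choose an integer $M$ exceeding all $T_n$ with $n$ in these blocks, and put $y_n=2\pi lM$ for $n\in S_l$. Then $f_j=\sum_lq_le^{2\pi ilMt}h_l$ lies in the span of the new exponentials. It satisfies $|f_j-g_j|\le2/j$ outside a relatively open subset of $[0,1]$ of measure $\varepsilon2^{-j}$.

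Let $E$ be the complement of all these open sets. Every tail of $(f_j)$ is dense in $C(E)$, and different stages use different exponents. This proves (a). ∎

### (b) Multiple exponents on an interval

Put $\rho_n=(n+1/6)^2$ and $\mathcal S=\operatorname{span}\{e^{n^2t},te^{\rho_nt}:n\ge1\}$. For $\operatorname{Re}z>0$, let $w=\sqrt z$ be the principal root, and define
$$G(z)=e^{-\sqrt3\pi w}\sin\pi w,\qquad\Psi(z)=\cot\pi(w-\tfrac16),$$
$$H(z)=\frac{\Psi'(z)}{G(z)}=\frac{-\pi e^{\sqrt3\pi w}}{2w\,\sin\pi w\,\sin^2\pi(w-\frac16)}.$$

Since $\operatorname{Re}w\ge|\operatorname{Im}w|$, we have $|G(z)|\le e^{-c\sqrt{|z|}}$ for some $c>0$. So $G\in H^2$. By the Paley–Wiener theorem,
$$G(z)=\int_{-\infty}^0e^{zt}\phi(t)\,dt\quad\text{for some }\phi\in L^2(-\infty,0).$$
Also $dG/dw=-2\pi e^{-\sqrt3\pi w}\sin\pi(w-\frac16)$. Thus $G(n^2)=G'(\rho_n)=0$, which means that $\int_{-\infty}^0P\phi=0$ for all $P\in\mathcal S$.

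In $\operatorname{Re}z\ge1/4$, the function $H$ has simple poles at the $n^2$ and double poles at the $\rho_n$. Its residue at $\rho_n$ is zero, because $\Psi'$ has zero residue there and $(1/G)'(\rho_n)=0$. Hence every residue of $H(z)e^{zt}$ in this half-plane belongs to $\mathcal S$.

For $m\ge0$, let $L_m$ be the line $\operatorname{Re}z=(m+\frac12)^2$, oriented upwards. On it, $w=u+iv$ satisfies $0\le u-m-\frac12\le|v|$. So $w$ has distance at least $1/4$ from $\mathbb Z\cup(\mathbb Z+\frac16)$, and both sines have modulus at least $ce^{\pi|v|}$. Since $|dz|\le2\sqrt2\,|w|\,|dv|$ on $L_m$,
$$\int_{L_m}|H|\,|dz|\le Ce^{\sqrt3\pi m}\int_{\mathbb R} e^{-(3-\sqrt3)\pi|v|}dv\le C'e^{\sqrt3\pi m}.$$
Define
$$F_m(t)=\frac1{2\pi i}\int_{L_m}H(z)e^{zt}dz,\qquad f=F_0.$$
Then $|f(t)|\le Ce^{t/4}$, and $F_m\to0$ uniformly on $(-\infty,b]$ for every $b<0$. The function $H$ tends to $0$ at infinity in the strip between $L_0$ and $L_m$. So the residue theorem gives $f-F_m\in\mathcal S$.

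By Theorem 3(d), $f$ lies in the closed span $X$ of the full system in $L^2(-1,0)$. By Theorem 2, the coefficient functionals are continuous in the norm of $L^2(-1,-\frac12)$. Hence the coefficient of every $e^{\rho_nt}$ in $f$ is zero.

Suppose (2) held. Then some $P_m\in\mathcal S$ would converge to $f$ in $L^2(-1,0)$. By Corollary 8, $(P_m)$ converges in $L^2(-\infty,0)$. Its limit is $f$ on the whole half-line: apply Corollary 8 to $P_m-(f-F_m)$, with Lebesgue measure on $(-1,-\frac12)$. It would follow that $\int f\phi=0$. But Fubini's theorem gives
$$\int_{-\infty}^0f\phi\,dt=\frac1{2\pi i}\int_{L_0}HG\,dz=\frac1{2\pi i}\int_{L_0}\Psi'\,dz=\frac{-i-i}{2\pi i}=-\frac1\pi.$$
This contradiction proves (b). ∎

### (c) Simple lacunary exponents on a measurable set

We work in the variable $\tau=-t>0$. For $n\ge k_0$ put
$$\lambda_n=3^{n^2},\qquad m_n=\exp(3^n),\qquad\phi_n(\tau)=m_ne^{-\lambda_n\tau},\qquad f=\sum_{n\ge k_0}(-1)^n\phi_n.$$
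All constants below are independent of $k_0$, which is taken large. Note that
$$\phi_n(\tau)\le\exp(3^n-3^{2n-1})\quad\text{if }\lambda_{n-1}\tau\ge1.\tag{14}$$

**The set.** For $k\ge k_0$, let $J_k$ be the interval on which $y=\lambda_{k+1}\tau-2\cdot3^k$ satisfies $|y|\le2^{-k}$. On $J_k$ we have $\lambda_k\tau\le3^{-k}$. Using (14) for $n\ge k+2$, we get on $J_k$
$$\frac{\phi_k}{m_k}=1+O(3^{-k}),\qquad\frac{\phi_{k+1}}{m_k}=e^{-y},\qquad\sum_{n\ne k,k+1}\frac{\phi_n}{m_k}=O(3^{-k}),\tag{15}$$
and $|f'|\le C\lambda_{k+1}m_k$.

Thus $(-1)^kf/m_k=1-e^{-y}+O(3^{-k})$ on $J_k$. So $f$ has a zero $\tau_k$ with $|y|\le2^{-k-1}$. Put
$$I_k=[\tau_k,\tau_k+1/m_k]\subset J_k,\qquad E=\bigcup_{k\ge k_0}I_k.$$
On $I_k$ we have $|f|\le C\lambda_{k+1}$. Since $\sum\lambda_{k+1}^2/m_k<\infty$, it follows that $f\in L^2(E)$.

**The function $f$ lies in the closed span of the full system.** Let
$$P_N=\sum_{n=k_0}^N(-1)^n\phi_n-d_Ne^{-2\lambda_N\tau},$$
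where $d_N$ is chosen so that $P_N(\tau_N)=0$. Then $|d_N|\le Cm_N$. Hence $|P_N|\le Cm_N$ and $|P_N'|\le C\lambda_Nm_N$ on $(0,\infty)$. Since $m_{N+1}=m_N^3$,
$$\sum_{k\ge N}\int_{I_k}|P_N|^2\le C\frac{\lambda_N^2}{m_N}+C\frac{m_N^2}{m_{N+1}}\longrightarrow0.$$
On $\bigcup_{k<N}I_k$ we have $\lambda_N\tau\ge2\cdot3^{N-1}-1$. There $|d_N|e^{-2\lambda_N\tau}\le C\exp(-3^{N-1})$, and by (14) the supremum of $|P_N-f|$ tends to $0$.

Therefore $P_N\to f$ in $L^2(E)$. By Theorem 2 the coefficients converge too. So the coefficient of each $(-1)^n\phi_n$ in $f$ is $1$, and that of each $e^{-2\lambda_n\tau}$ is $0$.

**The function $f$ is not in the closed span of the $\phi_n$.** Let $P=\sum(-1)^nu_n\phi_n$ be a finite sum. By (15),
$$(-1)^kP/m_k=u_k-u_{k+1}+O(2^{-k}\|u\|_\infty)\quad\text{on }I_k.$$
Since $\min_{I_k}|P|\le m_k^{1/2}\|P\|_{L^2(E)}$, we obtain
$$|u_k-u_{k+1}|\le m_k^{-1/2}\|P\|_{L^2(E)}+C2^{-k}\|u\|_\infty.$$
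Sum over $k\ge k_0$ and use that $u$ has finite support. For large $k_0$ this gives $\|u\|_\infty\le\|P\|_{L^2(E)}$.

Hence every element of the closed span of the $\phi_n$ has coefficients $u_n\to0$. The function $f$ has $u_n=1$ for all $n$, so (2) fails. ∎

Property (2) is unaffected by passing to an equivalent norm. The substitution $x=e^{-\tau}$ therefore gives the same counterexample for the monomials $x^\lambda$ in unweighted $L^2$ of a subset of $[0,1]$, which is the setting of [Z2].
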